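\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}

\title{The exact rate of loss of memory needed for perfect
simulation of long memory processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uniformly ergodic Markov chains can be perfectly simulated. We
determine what remains of this fact for processes with infinite
memory, when the kernel is assumed neither continuous nor positive.
By perfect simulation we mean a finitary coding: a translation
invariant construction from i.i.d.\ inputs in which each letter
requires finitely many of them. For finite alphabets we prove that:
(i) a rate of uniform loss of memory guarantees such a construction
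if and only if it is \emph{doubly exponential} along a subsequence;
(ii) if only past inputs may be inspected, as in coupling from the
past, no positive rate is sufficient. Sufficiency in (i) comes from a
Doeblin condition for exponentially long blocks, which applies to
countable alphabets as well.
\end{abstract}

\section{Introduction}

Soon after Propp and Wilson \cite{PW} introduced coupling from the
past, Foss and Tweedie \cite{FT} identified its scope: for a Markov
chain, the existence of such an algorithm is essentially equivalent
to uniform ergodicity. Comets, Fern\'andez and Ferrari \cite{CFF}
extended the method to processes with infinite memory, under
conditions on the continuity rates of the kernel. De Santis and
Piccioni \cite{DP} isolated the notion of backward coalescence time
and weakened both the continuity and the minorization assumptions.
Further sufficient conditions are given in \cite{GG,GT,DLL}.

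All these conditions concern the structure of a single transition.
The aim of this work is to decide whether, as for Markov chains, it
is enough to know that the process forgets its past uniformly and
sufficiently fast.

Let $G$ be a finite or countable alphabet. Words are written in
increasing order of time, and all intervals are intervals of $\Z$. A
\emph{history} is a sequence $x=(\ldots,x_{-1},x_0)$ of letters, and
$xw$ is the history obtained by appending the word $w$. A kernel
gives, measurably in $x$, a law $p(\cdot|x)$ on $G$. A process
$\mathbf X=(X_i)_{i\in\Z}$ is \emph{compatible} with $p$ if $p$ gives
the conditional law of each letter given the preceding ones. We write
$P_x$ for the law of $X_1,X_2,\ldots$ when the kernel is run from the
history $x$. Loss of memory is measured by
\begin{equation}\label{phi}
\varphi(n)=\sup_{x,x'}\ \sup_{A\in\sigma(X_i,\,i>n)}
|P_x(A)-P_{x'}(A)| .
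\end{equation}
For a Markov kernel, $\varphi(n)\to0$ is uniform ergodicity.

We prove that, on finite alphabets, the bound
$\varphi(n)\le\varepsilon_n$ guarantees a finitary coding if and only
if
\begin{equation}\label{threshold}
\limsup_{n\to\infty}\frac1n\log\log\frac1{\varepsilon_n}>0 .
\end{equation}
Thus $\exp(-e^{cn})$ is sufficient for every $c>0$, whereas $e^{-n}$,
and even $\exp(-e^{n/\log n})$, are not. For algorithms which only
look backward in time, no sequence $\varepsilon_n>0$ is sufficient.

The closest positive results we know are that finitely dependent
processes are finitary (Smorodinsky \cite{Sm}, Spinka \cite{Sp}), and
that so are mixing Markov chains with exponential return times
\cite{AS}. In the other direction, del Junco and Rahe \cite{JR} found
a weak Bernoulli process which is not finitary. The usual obstruction
to a finitary coding is a subexponential rate in the ergodic theorem
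\cite{MS}. It cannot occur when $\varphi(n)\to0$, so our examples
rest on a different one. For mixing coefficients in general we refer
to \cite{Br}.

The paper is organized as follows. Section 2 contains the
definitions. In Section 3 we study partially specified words which
can be completed correctly from every history, and we show how to
specify more of their letters. In Section 4 this step is iterated to
obtain the algorithm (Theorem \ref{positive}). In Section 5 we
introduce kernels which impose rare parity constraints and forget
their past as fast as desired. In Section 6 the constraints are
chosen so as to defeat all algorithms at once (Theorem
\ref{negative}), and the criterion (\ref{threshold}) follows.

\section{Finitary codings and loss of memory}

A \emph{pattern} is a finite or infinite sequence with values in
$G\cup\{*\}$, where the star stands for a letter not yet known, as in
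\cite{DLL}. We write $v\preceq v'$ if $v'$ agrees with $v$ wherever
$v$ has no star.

Let $(U_i)_{i\in\Z}$ be i.i.d.\ and uniform in $[0,1)$. A process
$\mathbf X$ is \emph{finitary} if it can be realized together with
patterns
$$
V^r_i=\Phi_r(U_{i-r},\ldots,U_{i+r}),\qquad i\in\Z,\ r\ge0,
$$
with $\Phi_r$ measurable, such that $V^r\preceq\mathbf X$ a.s.\ and
$P(V^r_0=*)\to0$. We may and do assume $V^r\preceq V^{r+1}$. Any
finite window is then sampled exactly by increasing $r$ until it
contains no star. The process is \emph{backward finitary} if $V^r_i$
can be taken to depend only on $U_{i-r},\ldots,U_i$. A backward
coalescence time $\tau_0$, in the sense of \cite{DP}, makes the
process backward finitary: put $V^r_0=X_0$ if $\tau_0\ge-r$, and
$V_0^r=*$ otherwise. As in \cite{CFF,DP}, translation invariance is
part of the definition.

It is useful to allow a restriction on the histories. Fix a nonempty
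measurable set $\mathcal H$ of histories such that $xg\in\mathcal H$
whenever $x\in\mathcal H$ and $p(g|x)>0$. From now on $x$ ranges over
$\mathcal H$, also in (\ref{phi}), and compatible processes are
required to have their histories in $\mathcal H$ a.s. Define
$$
a(n,L)=\sum_{w\in G^L}\ \inf_{x}P_x(X_{n+1}\cdots X_{n+L}=w).
$$
This is the Doeblin constant of a block of length $L$ after a gap of
length $n$. It is nonincreasing in $L$, and $a(0,1)$ is the constant
$a_0$ of \cite{CFF,DP}. If $G$ is finite, then
\begin{equation}\label{compare}
1-a(n,L)\le|G|^L\varphi(n).
\end{equation}

Every stationary process fits into this setting, with $p$ a regular
version of its conditional law. Indeed, suppose that countably many
properties hold for almost every history. The histories $x$ such that
$xw$ has these properties whenever $P_x(w)>0$ form a set $\mathcal H$
as above, of full measure. Hence infima and suprema over $x$ may be
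read as essential ones. In that case $\varphi(n)$ is within a factor
$2$ of the classical $\varphi$-mixing coefficient at lag $n+1$.

\section{Patterns which can be completed from every history}

Let $\lambda$ be a finitely supported law on patterns of length
$\ell$. We call $\lambda$ \emph{feasible} if for every $x$ there is a
coupling of $V\sim\lambda$ with the word $W=X_1\cdots X_\ell$ under
$P_x$ such that $V\preceq W$. The point mass $\delta_*$ at the
pattern made only of stars is feasible. Mixtures of feasible laws are
feasible. So are their independent concatenations, by coupling one
factor after the other.

We call $\lambda$ \emph{slack} if $\lambda=q\delta_*+(1-q)\lambda'$
with $q\in(0,1)$ and $\lambda'$ feasible. The value of $q$ can always
be decreased. Expanding the product shows that a concatenation of
slack laws is slack.

For a set $A$ of patterns, let $A^\uparrow$ be the set of words
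$w\in G^\ell$ with $v\preceq w$ for some $v\in A$. For a set $F$ of
words, let $F^\downarrow$ be the set of patterns $v$ with
$v\preceq w$ for some $w\in F$. We use the marriage theorem in the
following form \cite{St}: a finitely supported measure $\alpha$ on
patterns and a measure $\beta$ on words, of equal mass, have a
coupling concentrated on $\{v\preceq w\}$ if and only if
$\alpha(A)\le\beta(A^\uparrow)$ for all $A$.

For concatenations of slack laws this condition holds with a margin
which does not depend on the number of factors. The first inequality
below is of hypercontractive type. The second is a version of the
bound for tampering attacks in \cite{MMM}.

\begin{lemma}\label{expansion}
Let $\mathcal P$ be a finite family of slack laws. There is
$b\in(0,1)$ with the following property. If $\lambda$ is a
concatenation of members of $\mathcal P$, of total length $\ell$, and
$Q$ is a mixture over $x$ of the laws of $X_1\cdots X_\ell$ under
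$P_x$, then for all $A$ and $F$
\begin{equation}\label{exp}
Q(A^\uparrow)\ge\lambda(A)^b,\qquad
\lambda(F^\downarrow)\ge Q(F)^b .
\end{equation}
\end{lemma}

\begin{proof}
Write the members of $\mathcal P$ as $q\delta_*+(1-q)\lambda'$ with a
common $q$, and let $\kappa\in(0,1)$ be a lower bound for the masses
of the atoms of all the $\lambda'$. Choose $\theta\in(0,q]$ with
$\theta\log(1/\kappa)\le(1-\theta)q$, and put $b=1-\theta$. We need
two inequalities for a random variable $T\ge0$.

First, if $T\ge t\ge0$ and $T$ takes each of its values with
probability at least $\kappa$, then
\begin{equation}\label{one}
ET^b\ge(qt+(1-q)ET)^b .
\end{equation}
We may assume $ET=1$ and $t<1$. Then $T=t+(1-t)T'$ with $ET'=1$ and
$0\le T'\le1/\kappa$. By convexity
$E(T\log T)\le(1-t)\log(1/\kappa)$. Since $T^b\ge T-\theta T\log T$,
we get $ET^b\ge1-bq(1-t)\ge(1-q(1-t))^b$.

Second, if $T\le M$, then
\begin{equation}\label{two}
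qM^b+(1-q)ET^b\ge(ET)^b .
\end{equation}
We may assume $M>0$. The left side is nondecreasing in $q$, so it is
at least $\theta M^b+bM^{-\theta}ET$. Now apply the inequality
between the weighted arithmetic and geometric means.

Both inequalities in (\ref{exp}) pass to mixtures, so let $Q$ come
from a single $x$. We use induction on the number of factors, the
case of no factor being trivial. Let $\lambda$ be the concatenation
of $q\delta_*+(1-q)\lambda'$ and $\hat\lambda$. Couple
$V\sim\lambda'$ with the corresponding initial word $W$ under $P_x$,
so that $V\preceq W$. Subscripts will denote sections with respect to
the first factor.

Put $f(v)=\hat\lambda(A_v)$. If $v\preceq w$, then
$(A^\uparrow)_w\supset(A_v)^\uparrow$. By the induction hypothesis
for the history $xW$ and by (\ref{one}),
$$
Q(A^\uparrow)\ge E\max\{f(V),f(*)\}^b
\ge(qf(*)+(1-q)Ef(V))^b=\lambda(A)^b .
$$
Next put $\tilde f(w)=P_{xw}(F_w)$ for the possible values $w$ of
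$W$. If $v\preceq w$, then $(F^\downarrow)_v\supset(F_w)^\downarrow$.
By the induction hypothesis and (\ref{two}),
\[
\lambda(F^\downarrow)\ge q\sup_w\tilde f(w)^b+(1-q)E\tilde f(W)^b
\ge(E\tilde f(W))^b=Q(F)^b.\qedhere
\]
\end{proof}

The margin allows us to fill a block without knowing the history and
without changing the letters already written. It is essential that
$\eta_0$ below does not depend on the length of the block.

\begin{lemma}\label{filling}
Let $\mathcal P$ be a finite family of slack laws. There is
$\eta_0>0$ with the following property. Let $\lambda$ be a
concatenation of members of $\mathcal P$, of total length $\ell$, and
suppose $a(n,\ell)>1-\eta$ with $\eta\le\eta_0$. Then there are
random patterns $V\preceq V'$ such that $V\sim\lambda$, the law of
$V'$ preceded by $n$ stars is slack, and
\begin{equation}\label{progress}
P(V'_i=*)\le\tfrac34P(V_i=*)+\eta,\qquad 1\le i\le\ell .
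\end{equation}
\end{lemma}

\begin{proof}
With $b$ as in Lemma \ref{expansion}, put $s_0=2^{-1/(1-b)}$ and
$$
\eta_0=\min\{s^b-s:\ s_0\le s\le1-s_0\}>0 .
$$
Let $Q_x$ be the law of $X_{n+1}\cdots X_{n+\ell}$ under $P_x$. It is
a mixture as in Lemma \ref{expansion}. Choose a finitely supported
measure $\nu$, of mass at least $1-\eta$, with $\nu\le Q_x$ for all
$x$. Couple $\lambda$ with one of the $Q_x$ on $\{v\preceq w\}$, and
multiply this coupling by $\nu(w)/Q_x(w)$. This gives a measure $\pi$
with second marginal $\nu$. Its first marginal $\rho$ satisfies
$\lambda(A)-\eta\le\rho(A)\le\lambda(A)$ for all $A$.

We claim that for \emph{every} $x$ the measures
$\alpha=\lambda-\rho/2$ and $\beta=Q_x-\nu/2$, which have equal mass,
can be coupled on $\{v\preceq w\}$. Given $A$, put $s=\lambda(A)$ and
$t=Q_x(A^\uparrow)$, and let $F$ be the complement of $A^\uparrow$.
Since $F^\downarrow$ is disjoint from $A$, (\ref{exp}) gives
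$t\ge s^b$ and $1-s\ge(1-t)^b$. There are three cases.
\begin{itemize}
\item If $s\le s_0$, then
$\alpha(A)\le s\le t/2\le\beta(A^\uparrow)$.
\item If $1-t\le s_0$, then $\beta(F)\le1-t\le(1-s)/2\le\alpha(A^c)$,
so again $\alpha(A)\le\beta(A^\uparrow)$.
\item Otherwise $s_0<s\le t<1-s_0$. Then $t-s\ge\eta$, and
$\alpha(A)\le(s+\eta)/2\le t/2\le\beta(A^\uparrow)$.
\end{itemize}
The claim follows from the marriage theorem.

Define $(V,V'')$ by putting mass $\pi(v,w)/2$ on each pair $(v,w)$
and mass $\alpha(v)$ on each pair $(v,v)$. By the claim, the law of
$V''$ preceded by $n$ stars is feasible. The law of $V$ preceded by
$n$ stars is slack. Let $V'$ be $V$ or $V''$ according to an
independent fair coin. The resulting mixture is slack. Moreover
$P(V_i=*,V_i'\ne*)=\rho(v_i=*)/4$, which gives (\ref{progress}).
\end{proof}

\section{An algorithm which works without continuity or positivity}

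We apply Lemma \ref{filling} to longer and longer blocks, separated
by runs in an auxiliary sequence. The combination of markers with the
marriage theorem goes back to Keane and Smorodinsky \cite{KS}, and
nested cells are used in \cite{Sp}. In those works different cells
can be sampled independently from their true laws, which is not the
case here.

\begin{theorem}\label{positive}
Let $G$ be finite or countable, and let $\mathbf X$ be compatible
with $p$. Suppose that for some $c>0$
\begin{equation}\label{doeblin}
\limsup_{n\to\infty}a(n,\lceil e^{cn}\rceil)=1 .
\end{equation}
Then $\mathbf X$ is finitary, and its law is the only one compatible
with $p$.
\end{theorem}

\begin{proof}
Split each $U_i$ into countably many independent uniform variables.
One of them generates a marker $\xi_i\in\{0,1\}$ with
$P(\xi_i=1)=e^{-c/2}$, and one is reserved for each stage of the
algorithm. Delete from $\Z$ all the runs of at least $n$ ones in
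$\xi$. The remaining maximal intervals are the \emph{$n$-cells}. An
\emph{$n$-piece} is an $n$-cell together with the $n$ sites preceding
it. Distinct $n$-pieces are disjoint, and for $n<n'$ each $n$-cell
lies in an $n'$-cell.

We construct integers $0=n_0<n_1<\cdots$, finite families
$\mathcal P_k$ of slack laws, partitions $\Pi_k$ of $\Z$ and patterns
$W^0\preceq W^1\preceq\cdots$ with these properties:
\begin{itemize}
\item[(a)] $\Pi_k$ is determined by $\xi$, and consists of single
sites and of $n_j$-pieces with $1\le j\le k$;
\item[(b)] given $\xi$, the restrictions of $W^k$ to the members of
$\Pi_k$ are independent, with laws in $\mathcal P_k$, and the single
sites carry a star.
\end{itemize}
At stage $0$ all sites are single and $\mathcal P_0=\{\delta_*\}$.

Given stage $k$, choose $\eta\le2^{-k}$ small enough for Lemma
\ref{filling} to apply to $\mathcal P_k$. Choose $m$ with
$a(m,\lceil e^{cm}\rceil)>1-\eta$, and put $n=n_{k+1}=n_k+m$. Call an
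$n$-cell \emph{short} if its length is at most $e^{cm}-n_k$. The
origin is deleted with probability at most $ne^{-cn/2}$, and $N$
given consecutive sites contain no run of $n$ ones with probability
at most $(1-e^{-cn/2})^{\lfloor N/n\rfloor}$. Hence we can take $m$
so large that the origin lies in a short cell with probability at
least $1-2^{-k}$.

Consider a short cell, and let $B$ consist of the cell and the $n_k$
preceding sites. By (a), $B$ is a union of members of $\Pi_k$, and
the $m$ sites before $B$ are single. By (b), the law $\lambda$ of
$W^k$ on $B$, given $\xi$, is a concatenation of members of
$\mathcal P_k$. Since $|B|\le e^{cm}$, only finitely many $\lambda$
can occur. For each of them fix a pair $(V,V')$ as in Lemma
\ref{filling}, with gap $m$. Draw $W^{k+1}$ on $B$ from the law of
$V'$ given $V=W^k|_B$, using the variable reserved for this stage at
the first site of the cell. The $n$-piece of this cell becomes a
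member of $\Pi_{k+1}$. Do this for all short cells, and change
nothing elsewhere. Adding the finitely many new slack laws to
$\mathcal P_k$, we obtain (a) and (b) at stage $k+1$.

Each $W^k_i$ is a translation invariant function of the inputs within
a bounded distance from $i$. By (\ref{progress}),
$$
P(W_0^{k+1}=*)\le\tfrac34P(W_0^k=*)+2^{1-k}.
$$
So $W^k$ increases to a finitary process $\mathbf W$ with values in
$G$.

It remains to identify its law. Fix a finite interval $J$ and a word
$w$ on $J$. Given $\xi$, the law of $W^k$ on the union of the members
of $\Pi_k$ which meet $J$ is feasible. Integrating over the history
of $\mathbf X$ before this union, we get
$$
P(W^k|_J=w\mid\xi)\le P(\mathbf X|_J=w).
$$
Therefore $P(\mathbf W|_J=w)\le P(\mathbf X|_J=w)$. Both sides sum to
$1$ over $w$, so they are equal. Since $\mathbf W$ was constructed
from $p$ alone, uniqueness follows as well.
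\end{proof}

\begin{example}
Let $\mathbf X$ be stationary, and suppose that
$P(A\cap B)\ge(1-\psi_n)P(A)P(B)$ for all $A\in\sigma(X_i,i\le0)$ and
$B\in\sigma(X_i,i>n)$, where $\psi_n\to0$ at any speed. Then
$a(n,L)\ge1-\psi_n$ for all $L$, and $\mathbf X$ is finitary. This
includes the finitely dependent processes on $\Z$. Condition
(\ref{doeblin}) also holds in the regenerative situations of
\cite{CFF,DP}, where the time $\tau[0,\infty]$ is finite, since there
$\inf_La(n,L)\ge P(\tau[0,\infty]\ge-n)$.
\end{example}

\section{Kernels defined by parity rules}

We now prepare the counterexamples. They exploit the familiar fact
that a parity constraint on fair signs is invisible as soon as one of
the signs is hidden. Let $G=\{0,1\}\times\{-1,1\}^2$, and let
$\mathcal H$ consist of all histories. A letter is made of a
\emph{colour} and two \emph{signs}. The sign number $e\in\{1,2\}$ at
site $i$ occupies the \emph{slot} $(i,e)$, and $e$ is the
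\emph{layer} of this slot.

Fix a nondecreasing integer function $h$ with $h(n)\ge n$, and put
$$
\gamma(d)=\min\{n\ge N_0:\ 2h(n)\ge d\},\qquad d\ge1,
$$
where $N_0\ge12$. This function increases to infinity. If
$\log h(n)=o(n)$, then $\gamma(d)/\log d\to\infty$, and in this case
we take $N_0$ so large that $\gamma(d)\ge2\cdot10^4\log(2d)$ for all
$d$. Fix also integers $200\le\ell_1<\ell_2<\cdots$ with
$\gamma(\ell_k)\ge12\cdot5^k$.

A \emph{rule} of even length $L$ is defined on $I=(-L,0]$, whose
\emph{halves} are $I^1=(-L,-L/2]$ and $I^2=(-L/2,0]$. To a site
$i\in I^e$ we associate the slot $(i,e)$, and we call these the slots
of $I$. The rule consists of a \emph{trigger} $v\in\{0,1,*\}^I$, a
sign $s$, and a set $S(y)\subset I$ for each colouring
$y\in\{0,1\}^I$ with $v\preceq y$. We require, for $1\le d\le L$:
\begin{itemize}
\item[R1.] $v_0=0$, and $v$ has at most $d/100$ stars in $(-d,0]$;
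\item[R2.] each $S(y)$ contains both endpoints of $I$, and meets
every interval of $\gamma(d)$ sites contained in $(-d,0]$.
\end{itemize}
The rule is \emph{active} if the colours $y$ on $I$ satisfy
$v\preceq y$. It then \emph{uses} the slots associated with $S(y)$,
and it is \emph{violated} if the product of the signs in these slots
is not $s$. The same terms apply to its translates, called
\emph{copies}. Two colour patterns \emph{conflict} at a site if one
has $0$ there and the other has $1$.

A finite or infinite list of rules, with lengths $L_k$, intervals
$I_k$ and triggers $v_k$, is \emph{consistent} if:
\begin{itemize}
\item[C1.] the lengths are strictly increasing, and $L_k\ge\ell_k$;
\item[C2.] for $j<k$, $v_j$ and $v_k$ conflict somewhere on $I_j^1$;
\item[C3.] in every colouring of $\Z$, distinct active copies use
disjoint sets of slots;
\item[C4.] in every colouring of $\Z$, among any $5^k$ consecutive
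slots of a layer there is one not used by any active copy of the
rules $1,\ldots,k$.
\end{itemize}

A consistent list defines a kernel. Draw the colour and the two signs
by independent fair coins. If an active copy ends at the current
site, reset the second sign so that this copy is not violated. By R2
and C3 there is at most one such copy. By R1 there is none if the
colour is $1$, so $a(0,1)\ge1/2$.

\begin{proposition}\label{mixing}
The kernel of a consistent list has a unique compatible process. This
process is stationary, its colours are i.i.d.\ and fair, and a.s.\ it
violates no copy of a rule. For all large $n$,
\begin{equation}\label{rates}
a(n,h(n))=1,\qquad\varphi(n)\le e^{-h(n)} .
\end{equation}
\end{proposition}

\begin{proof}
Take i.i.d.\ uniform letters on $\Z$, and reset the sign in the last
slot of each active copy. By C3 these operations do not interfere
with one another. The result is a stationary compatible process with
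the stated properties.

Under $P_x$ the colours are i.i.d.\ and fair. Given the colours, the
signs on $[1,N]$ have density $\prod(1+s\chi)$ with respect to the
uniform law. Here the product runs over the active copies ending in
$[1,N]$, and $\chi$ is the product of the signs used by the copy. By
C3, averaging over the signs on $[1,n]$ removes exactly the factors
which use a slot there. Since endpoints are always used, each
remaining copy either lies in $(n,N]$ or is a \emph{bridge}: it
starts at a site $\le0$, ends at a site $t>n$, and uses no slot in
$[1,n]$. The factors of the first kind depend only on the letters in
$(n,N]$.

For a bridge, R2 with $d=t$ gives $n<\gamma(t)$. If $n\ge N_0$, this
means $t>2h(n)\ge n+h(n)$. Hence the law of
$X_{n+1}\cdots X_{n+h(n)}$ does not depend on $x$. This proves the
first part of (\ref{rates}), and also uniqueness.

Furthermore, $\varphi(n)$ is at most twice the supremum over $x$ of
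the probability that a bridge exists. Fix $x$ and $t$. Fewer than $t$
rules have length less than $2t$. For any other rule, the copy ending
at $t$ has its left half in $(-\infty,0]$. By C2, at most one of
these copies agrees with the colours of $x$. So at most $t$ copies
can be bridges ending at $t$, and by R1 each is active with
probability at most $2^{-0.99t}$. For large $n$ we obtain
\[
\varphi(n)\le2\sum_{t>2h(n)}t\,2^{-0.99t}\le e^{-h(n)}.\qedhere
\]
\end{proof}

\section{Loss of memory without perfect simulation}

\begin{theorem}\label{negative}
For every positive integer function $h$ there is a kernel on eight
letters, with $a(0,1)\ge1/2$, which satisfies (\ref{rates}) for all
large $n$ and whose unique compatible process $\mathbf X$ has the
following properties:
\begin{itemize}
\item[(a)] $\mathbf X$ is not backward finitary;
\item[(b)] if $\log h(n)=o(n)$, then $\mathbf X$ is not finitary.
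\end{itemize}
\end{theorem}

Replacing $h(n)$ by $n+\max_{j\le n}h(j)$, we may assume that $h$ is
as in Section 5.

The idea is that a coding writes patterns independently in distant
blocks, so it must allow all their concatenations. Such a commitment
is a finite object. We list all of them, and contradict each one by a
rule. For (b) the rule may use only sites whose letters the coding
has fixed. Within distance $d$ the coding can leave runs of order
$\log d$ undecided, but no longer ones. Comparing this with R2
explains the threshold.

A \emph{certificate} $(\mathcal B,u,w,w')$ consists of a nonempty set
$\mathcal B$ of patterns of a common finite length, a finite pattern
$u$, and two words $w,w'$ of equal length. Its \emph{stems} are the
patterns $z=b_1\cdots b_ju$, with $j\ge0$ and $b_i\in\mathcal B$.
\begin{itemize}
\item A stationary process \emph{realizes} the certificate if for
every stem $z$ there is a word $\bar z\succeq z$ such that both
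$\bar zw$ and $\bar zw'$ have positive probability.
\item A rule \emph{refutes} the certificate if there is a stem $z$
such that, for every word $\bar z\succeq z$, at least one of
$\bar zw$ and $\bar zw'$ contains a violated copy of the rule.
\end{itemize}

Enumerate the countably many certificates, and start from the empty
list. At each step, if some rule refutes the current certificate and
can be appended to the list keeping it consistent, append one such
rule. Otherwise do nothing. The final list is consistent. Let
$\mathbf X$ be its process and $\mathbf Y$ the sequence of its
colours. By Proposition \ref{mixing}, $\mathbf X$ realizes no
certificate which is refuted by a rule of the list. So a
contradiction is reached if we find a realized certificate for which
a refuting rule could be appended at its step.

\medskip

From now on suppose that $\mathbf X$ is finitary, with patterns
$V^r$. Put $\epsilon=10^{-5}$. Choose $r$ with
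$P(V_0^r=*)\le\epsilon$, and an integer $B>2r/\epsilon$. Let
$Z^0_i=V^r_i$ if $[i-r,i+r]$ lies in one of the blocks $(jB,(j+1)B]$,
and $Z^0_i=*$ otherwise. The blocks of $Z^0$ are i.i.d., each is a
function of the inputs in that block, and their expected fraction of
stars is at most $2\epsilon$. Let $\mathcal B$ be the support of
their law. For a large integer $m$ put
$$
Z_i=Z^0_i\quad(i\le-m),\qquad Z_i=X_i\quad(i>-m).
$$

A finite interval is \emph{heavy} if at least $1/100$ of its sites
are stars of $Z$. The interval of a copy of a rule of the final list
is \emph{suspect} if, on one of its halves, the trigger equals
$\mathbf Y$ at $96\%$ or more of the sites. A site is \emph{safe} if
it lies in no heavy or suspect interval. In particular, a safe site
is not a star of $Z$. By R1 the stars of a trigger occupy at most
$2\%$ of each half. Therefore:
\begin{equation}\label{key}
\parbox{0.82\textwidth}{if on one half of a copy the trigger does not
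conflict with the colours of $Z$, then the interval of the copy is
heavy or suspect.}
\end{equation}

\begin{lemma}\label{safe}
For all large $m$, with probability at least $0.4$ all of the
following hold.
\begin{itemize}
\item[S1.] $Y_0=0$, and $Z$ has at most $d/100$ stars in $(-d,0]$ for
every $d\ge1$.
\item[S2.] Every heavy or suspect interval which meets $(-d,0]$ has
length less than $d$. In particular $0$ is safe.
\item[S3.] For $d\ge m$, at least $0.88d$ sites of $(-d,0]$ are safe.
\item[S4.] For all large even $L$ and all $0<|t|\le L/2$, each half
of $(-L,0]+t$ contains at least $L/8$ sites $i$ with
$Y_i\ne Y_{i-t}$.
\item[S5.] If $\log h(n)=o(n)$, then for every $d\ge1$, every
interval in $(-d,0]$ with at least $\gamma(d)/2$ sites contains three
safe sites.
\end{itemize}
\end{lemma}

\begin{proof}
We use twice the fact that a minimal cover by finitely many intervals
splits into two families of disjoint intervals.

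By Hoeffding's inequality, an interval $K$ is suspect with
probability at most $2e^{-|K|/5}$. This can happen only if
$|K|\ge200$, and these events are independent for disjoint intervals.
Suppose that suspect intervals cover more than a tenth of an interval
$J$. Then there is a family of disjoint suspect intervals, meeting
$J$, of total length at least $|J|/20$. Summing over the families,
the probability of this is at most
$$
e^{-|J|/200}\prod_{K\cap J\ne\emptyset,\ |K|\ge200}
(1+2e^{-|K|/10})\le e^{-|J|/400},
$$
because $\sum_{L\ge200}2Le^{-L/10}<1/400$. A union bound shows that,
with probability at least $0.98$:
\begin{itemize}
\item[(i)] for every $d$, suspect intervals cover at most a tenth of
any interval $J\subset(-d,0]$ with $|J|\ge10^4\log(2d)$;
\item[(ii)] no suspect interval $K$ meets $(-|K|,0]$.
\end{itemize}
By Hoeffding's inequality for the blocks of $Z^0$, there is a
constant $C$, independent of $m$, such that for large $m$, with
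probability at least $0.99$:
\begin{itemize}
\item[(iii)] for every $d\ge m$, the fraction of stars of $Z^0$ in
any interval in $(-d,0]$ of length at least $C\log d$ is at most
$3\epsilon$.
\end{itemize}
Assume (i)--(iii) and $Y_0=0$, an event of probability at least
$0.47$. Take $m$ so large that $C\log d\le d/2$ for $d\ge m$. Then S1
holds.

Let $K$ be heavy, with first site $1-D$. It contains a star, so
$D>m$. Its part in $(-D,0]$ is also heavy, so by (iii) this part has
length less than $C\log D\le D/2$. Thus $K\subset(-D,-D/2]$. If $K$
meets $(-d,0]$, then
\begin{equation}\label{heavy}
2d>D>m,\qquad |K|<d,\qquad |K|<C\log(2d).
\end{equation}
Together with (ii), this gives S2.

Let $J\subset(-d,0]$ be an interval with $|J|\ge10^4\log(2d)$, and
suppose that either $2d\le m$ or $|J|\ge C\log(2d)$. In the first
case no heavy interval meets $J$. If $2d>m$, then by (\ref{heavy})
all heavy intervals meeting $J$ lie in an interval in $(-2d,0]$ of
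length between $|J|$ and $3|J|$. By (iii) it contains at most
$9\epsilon|J|$ stars. Hence these intervals cover at most
$2\cdot100\cdot9\epsilon|J|<0.02|J|$ sites. By (i), in both cases at
least $0.88|J|$ sites of $J$ are safe. For large $m$ this gives S3.
It also gives S5, by the choice of $N_0$ and since
$\gamma(d)/\log d\to\infty$.

Finally, for fixed $t\ne0$ the indicators of $\{Y_i\ne Y_{i-t}\}$ are
i.i.d.\ and fair. So S4 holds a.s., by Hoeffding's inequality and the
Borel--Cantelli lemma.
\end{proof}

We next turn a long final segment of $Z$ into a trigger. Fix a
realization satisfying S1--S5, and suppose that the rules
$1,\ldots,k-1$ of the list have been chosen. By S3 there are
arbitrarily large even $L$ for which $1-L$ is safe. Take one to which
S4 applies, and which exceeds $L_{k-1}$, $\ell_k$, $2\cdot5^k$ and
$2m$. Let $I=(-L,0]$, and let $v$ be the colour pattern of $Z$ on
$I$. It satisfies R1. Given a colouring of $\Z$ extending $v$, call a
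site of $I$ \emph{free} if its slot is not used by an active copy of
the rules $1,\ldots,k-1$.

\begin{lemma}\label{append}
The set of free sites depends only on the colouring $y$ of $I$, and
contains all safe sites of $I$. For $d\le L$, every interval of
$\gamma(d)$ sites in $(-d,0]$ contains six free sites lying in the
same half of $I$.

Moreover, consider a rule with trigger $v$ such that each $S(y)$
consists of free sites and contains no three consecutive free sites
of the same half. Appending it as rule $k$ gives a consistent list.
\end{lemma}

\begin{proof}
Let $K$ be the interval of a copy with $|K|\le L$, and suppose that
$K$ and $I$ have a slot in common. We claim that a half of $K$ lies
in $I$. By symmetry suppose that the right halves meet. If $K$ ends
at or before $0$, its right half lies in $I$. Otherwise its left half
does.

Suppose now that an active copy of an earlier rule uses a slot of
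$I$. It has a half in $I$, where it cannot conflict with $v$. By
(\ref{key}) its interval is heavy or suspect, so it contains no safe
site. Both endpoints of $I$ are safe, so this interval lies inside
$I$. This proves the first sentence of the lemma.

Let $j$ be the largest index less than $k$ with $\ell_j\le d$, or $0$
if there is none. By S2 and C1, among the earlier rules only
$1,\ldots,j$ can use slots of $I$ in $(-d,0]$. Since
$\gamma(d)\ge12\cdot5^j$, an interval of $\gamma(d)$ sites has
$6\cdot5^j$ consecutive sites in one half. By C4, six of them are
free.

We check consistency. C1 is clear. C2 follows from (\ref{key}),
because $I_j$ contains the safe site $0$. Suppose that $I$ and $I+t$,
with $t\ne0$, have a slot in common. Then a half of $I+t$ lies in
$I$, so $|t|\le L/2$. Stars hide at most $L/50$ of the $L/8$
differences given by S4, so the two triggers conflict. Hence, in each
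layer, the halves of distinct active copies of the new rule are
disjoint. As these copies use only free sites, C3 holds.

Finally, any $5^k$ consecutive slots of a layer contain five slots
not used by the earlier rules, and meet at most two halves of active
copies of the new rule in that layer. If the first five such slots
were all used by the new rule, three consecutive ones would belong to
the same half. This is excluded, so C4 holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}(b)]
Fix $m$ as in Lemma \ref{safe}. By countability, we can fix integers
$R,M$ with $MB\ge m+R$, a word $w$ and a pattern $u$, such that
S1--S5 hold with positive probability together with the event
$$
E=\{V^R=w\hbox{ on }(-m,0],\ \ Z^0=u\hbox{ on }(-MB,-m]\}.
$$
The event $E$ depends only on the inputs after time $-MB$. It is
therefore independent of the earlier blocks of $Z^0$. Since $Z^0$ and
$V^R$ are both $\preceq\mathbf X$, for every stem $z$ of
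$(\mathcal B,u,w,w)$ the process extends $zw$ with positive
probability. So this certificate is realized.

Fix a realization in $E$ which satisfies S1--S5 and has all its
blocks in $\mathcal B$. Consider the step of the enumeration at which
the certificate was examined, and take $I$ and $v$ as above. In each
half of $I$ select every third safe site, starting from the endpoint
of $I$. Let $S(y)=S$ be the selected set, for all $y$. By S5 it
satisfies R2. Let $s$ be the opposite of the product of the signs of
$Z$ in the slots associated with $S$.

By Lemma \ref{append} this rule can be appended. Let $z$ be the
restriction of $Z$ to $(-jB,-m]$, where $j\ge M$ and $jB\ge L$. It is
a stem, and every word $\bar zw$ with $\bar z\succeq z$ violates the
rule. So a refuting rule was available at that step, a contradiction.
\end{proof}

For general $h$, the set $S(y)$ must pass through undecided sites,
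which a coding could use to correct the parity. A backward coding
cannot do this, because it must fill these sites before it sees the
later inputs.

\begin{proof}[Proof of Theorem \ref{negative}(a)]
Suppose that the $V^r$ use only past inputs. Write
$U^-=(U_i)_{i\le-m}$. Let $W$ be the word $\mathbf X|_{(-m,0]}$ and
$Y_W$ its sequence of colours. We first show that $U^-$ and $Y_W$
leave many signs of $W$ undetermined. Entropies are measured in bits.

An active copy ends at a given site with probability less than
$0.001$, so $H(W)\ge2.999m$. The restriction of $V^r$ to $(-m+r,0]$
is independent of $U^-$, and leaves on average at most $r+\epsilon m$
letters of $W$ unknown. Hence the mutual information of $W$ and $U^-$
is at most $3(r+\epsilon m)$. For large $m$ we get
$$
H(W\mid U^-,Y_W)\ge1.998m .
$$
The entropy of the conditional law of $W$ given $(U^-,Y_W)$ never
exceeds $2m$. It is at most $1.2m$ if this law fixes the second sign
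at $0.8m$ or more sites. So the latter event has probability less
than $0.01$.

By Lemma \ref{safe}, with positive probability S1--S5 hold and, in
view of S3, the second sign is undetermined at some safe site of
$(-m,0)$. By countability we can fix such a site $i^*$, words $w,w'$
with the same colours and different second signs at $i^*$, integers
$R,M$ with $MB\ge m+R$, and a pattern $u$, with the following
property. With positive probability S1--S5 hold, $i^*$ is safe,
$W=w$, and the event
\begin{align*}
E=\{&Z^0=u\hbox{ on }(-MB,-m],\\
&P(V^R|_{(-m,0]}=w\mid U^-)>0,\ \ P(V^R|_{(-m,0]}=w'\mid U^-)>0\}
\end{align*}
occurs.

The event $E$ depends only on the inputs in $(-MB,-m]$. So for every
stem $z$ of $(\mathcal B,u,w,w')$ there is a word $\bar z\succeq z$
such that, with positive probability, $E$ occurs and $\mathbf X$
shows $\bar z$ ending at $-m$. Since the coding is backward, this
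event is determined by $U^-$. By the definition of $E$, both
$\bar zw$ and $\bar zw'$ then have positive probability. The
certificate is realized.

Fix a realization with all the properties above and with all its
blocks in $\mathcal B$. At the step of this certificate take $I$ and
$v$ as before. Let $\Delta\subset(-m,0]\subset I^2$ be the set of
sites where the second signs of $w$ and $w'$ differ. Given
$y\succeq v$, select every third free site in each half, starting
from the endpoint of $I$. If necessary add or remove the site $i^*$,
which is free, so that the resulting set $S(y)$ meets $\Delta$ in an
odd number of sites. Put $s=1$.

The set $S(y)$ contains at least one of any six consecutive free
sites of a half, and never three consecutive ones. By Lemma
\ref{append}, R2 holds and the rule can be appended. Take the stem
$z$ as in the proof of (b). For every $\bar z\succeq z$, the words
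$\bar zw$ and $\bar zw'$ have the same colours, and both activate the
rule. Their products of signs over the used slots are opposite, so
one of them violates it. Again a refuting rule was available, a
contradiction.
\end{proof}

\begin{corollary}\label{exact}
Let $\varepsilon_n\in(0,1)$, and consider the processes compatible
with some kernel on a finite alphabet such that
$\varphi(n)\le\varepsilon_n$ for all large $n$.
\begin{itemize}
\item[(i)] They are all finitary if and only if (\ref{threshold})
holds.
\item[(ii)] Whatever the sequence $\varepsilon_n$, one of them is not
backward finitary. In particular, no coupling function for its kernel
has a backward coalescence time.
\end{itemize}
\end{corollary}

\begin{proof}
Under (\ref{threshold}) there is $c>0$ such that
$\varepsilon_n\le\exp(-e^{2cn})$ for infinitely many $n$. By
(\ref{compare}), condition (\ref{doeblin}) holds and Theorem
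\ref{positive} applies. For the remaining assertions apply Theorem
\ref{negative} with $h(n)=\lceil\log(1/\varepsilon_n)\rceil$. If
(\ref{threshold}) fails, then $\log h(n)=o(n)$.
\end{proof}

Theorem \ref{negative} also shows that $e^{cn}$ cannot be replaced in
(\ref{doeblin}) by any subexponential length, even if the block is
required to be exactly independent of the past. For
$h(n)=\lceil e^n\rceil$ both theorems apply, so the use of future
inputs in Theorem \ref{positive} cannot be avoided either.

We end with the limits of these results. Theorem \ref{positive} gives
no bound on the running time. The kernels of Theorem \ref{negative}
are discontinuous and have zeros, and we have not determined which
rates suffice for continuous and strictly positive kernels. Corollary
\ref{exact}(ii) requires $\varepsilon_n>0$, so it does not decide
whether every finitely dependent process on a finite alphabet is
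backward finitary.

\end{document}
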